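\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{Online Presentability of Modal Algebras: A Short Proof of Non-Robustness}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computability}
\keywords{punctual structure, primitive recursive function, modal algebra}

\begin{document}

\maketitle

\begin{abstract}
Bazhenov, Kaloci\'nski, and Wroc{\l}awski proved that modal algebras are not punctually robust: some computable modal algebra has no fully primitive recursive copy. Their proof is a priority construction. We give a half-page proof, in which the algebra is defined by a single formula and the verification is a single primitive recursion. The algebra is generated by one element, and it does not even embed into a primitive recursive modal algebra. A second explicit example shows that the theorem also holds for locally finite modal algebras.
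\end{abstract}

\section{Introduction}

Let $\mathcal B$ be an infinite Boolean algebra whose operations are computed by some program. The program may use unbounded search, but this can always be avoided by renaming the elements: $\mathcal B$ has a copy on $\mathbb N$ with primitive recursive operations \cite{KMN17}. Is this still possible after one adds a computable operator $\diamondsuit$ that preserves finite joins?

Questions of this kind are studied in punctual structure theory, which Kalimullin, Melnikov, and Ng \cite{KMN17} introduced as a model of online computation on infinite structures; see \cite{BDKM19} for a survey. Below, structures are countably infinite and signatures are finite. A structure is \emph{computable} if its domain is a computable subset of $\mathbb N$ and its operations and relations are computable.

\begin{definition}[punctual structure \cite{KMN17}]
A \emph{punctual} structure is a structure on the set $\mathbb N$ in which every basic operation and relation is primitive recursive.
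\end{definition}

\begin{definition}[punctual robustness \cite{KSW24}]
A class $\mathfrak K$ is \emph{punctually robust} if each computable structure in $\mathfrak K$ is isomorphic to a punctual structure.
\end{definition}

Besides Boolean algebras, the punctually robust classes include linear orders \cite{Gri90,KMN17} and torsion-free abelian groups \cite{KMN17}. Robustness fails for torsion abelian groups \cite{CR92,KMN17}, undirected graphs \cite{KMN17}, and lattices \cite{BKW25}. The question of the first paragraph was answered by the main result of Bazhenov, Kaloci\'nski, and Wroc{\l}awski:

\begin{restatable}[\cite{BKW25}]{theorem}{thmMain}\label{thm:main}
There is a computable modal algebra with no punctual copy. That is, modal algebras are not punctually robust.
\end{restatable}

The only earlier proof that we know is the one in \cite[Section~4]{BKW25}, which is modelled on the argument for torsion abelian groups. There the modality permutes the atoms in cycles of prime length, and a priority construction decides which primes to omit. The construction monitors every punctual structure, classifies the possible orbit sizes, and maintains an invariant on their prime factors, with five cases for choosing a witness and two more for following it.

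\paragraph*{Contributions}
In Section~\ref{sec:modal} we prove Theorem~\ref{thm:main} without stages, requirements, or orbit analysis. The only fact needed from computability theory is that some computable set is not primitive recursive.

The underlying device is folklore. If $X$ is such a set, then the structure $(\mathbb N,S,X)$, where $S$ is the successor function, has no punctual copy: in a punctual copy one could apply the successor $n$ times to the first element and test whether the result is marked. For this way of coding a set see, e.g., \cite{Kal23}; for the primitive recursiveness of the walk along the chain, see the introduction of \cite{BGKVW26}. Related work includes the non-presentability results of Cenzer and Remmel \cite{CR91} and the study of finitely generated punctual structures in \cite{BKMN20}. What we add is the observation that one modality can carry both $S$ and $X$, and that the Boolean operations separate them again.

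The algebra of \cite{BKW25} is \emph{locally finite}, i.e., its finitely generated subalgebras are finite, whereas the algebra of Section~\ref{sec:modal} is not. Local finiteness is not part of Theorem~\ref{thm:main}, but it too can be obtained without a priority construction. In Appendix~\ref{app:lf} we prove:

\begin{restatable}{theorem}{thmLF}\label{thm:lf}
Locally finite modal algebras are not punctually robust.
\end{restatable}

The proof of Theorem~\ref{thm:main} does not use the appendix.

\section{Modal Algebras}\label{sec:modal}

We write Boolean algebras in the signature $\{\cup,\cap,\mathrm C,0,1\}$, where $\mathrm C$ is the complement. A \emph{modality} on a Boolean algebra $\mathcal B$ is a map $f\colon\mathcal B\to\mathcal B$ such that $f(0_{\mathcal B})=0_{\mathcal B}$ and $f(a\cup b)=f(a)\cup f(b)$ for all $a,b$. The pair $(\mathcal B,f)$ is then a \emph{modal algebra}.

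Let $B(\mathbb N)$ be the Boolean algebra of finite and cofinite subsets of $\mathbb N$. We give a finite set $d$ the code $\sum_{i\in d}2^{i+1}$, and we give its complement the code $1+\sum_{i\in d}2^{i+1}$. This identifies $B(\mathbb N)$ with a computable Boolean algebra on $\mathbb N$.

Fix a computable set $X\subseteq\mathbb N$ that is not primitive recursive. For instance, take $X=\{e:\psi_e(e)=0\}$, where $(\psi_e)_{e\in\mathbb N}$ is a computable list of all unary primitive recursive functions. Finite sets are primitive recursive, so $X$ is infinite.

\thmMain*

The idea is to let the modality move every atom one step to the right, and to use the vacated atom $\{0\}$ as a flag that reports membership in $X$.

\begin{proof}
\proofsubparagraph{Construction.}
For $a\in B(\mathbb N)$, write $a+1=\{n+1:n\in a\}$ and define
\[
f(a)=\begin{cases}
(a+1)\cup\{0\}, & \text{if } a\cap X\neq\emptyset,\\
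a+1, & \text{otherwise.}
\end{cases}
\]
The map $f$ takes finite sets to finite sets and cofinite sets to cofinite sets. It is a modality: $f(\emptyset)=\emptyset$, the shift preserves unions, and $a\cup b$ meets $X$ exactly when $a$ or $b$ does. It is also computable, because we can test each element of a finite set for membership in $X$, while a cofinite set always meets the infinite set $X$. Thus $\mathcal A=(B(\mathbb N),f)$ is a computable modal algebra.

\proofsubparagraph{Verification.}
By the definition of $f$, every $n\in\mathbb N$ satisfies
\begin{equation}\label{eq:key}
\{n+1\}=f(\{n\})\cap\mathrm C(\{0\})
\qquad\text{and}\qquad
n\in X\iff f(\{n\})\neq\{n+1\}.
\end{equation}
Suppose that $\varphi$ is an isomorphism from $\mathcal A$ onto a punctual structure $\mathcal P$. Let $h(n)=\varphi(\{n\})$, and let $c$ be the number $\varphi(\{0\})$. The first part of \eqref{eq:key} gives
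\[
h(0)=c,\qquad h(n+1)=f_{\mathcal P}(h(n))\cap_{\mathcal P}\mathrm C_{\mathcal P}(c).
\]
This is a definition by primitive recursion from primitive recursive functions, so $h$ is primitive recursive. Since $\varphi$ is injective, the second part of \eqref{eq:key} gives
\[
n\in X\iff f_{\mathcal P}(h(n))\neq h(n+1).
\]
Hence $X$ is primitive recursive, a contradiction.
\end{proof}

\begin{remark}
By \eqref{eq:key}, the single element $\{0\}$ generates $\mathcal A$. Moreover, the verification uses neither that $\varphi$ is onto nor that the domain of $\mathcal P$ is all of $\mathbb N$. Therefore $\mathcal A$ does not embed into any modal algebra whose domain is a subset of $\mathbb N$ and whose operations are restrictions of primitive recursive functions.
\end{remark}

\appendix

\section{Locally Finite Modal Algebras}\label{app:lf}

In a locally finite algebra there is no infinite chain to walk along, so we walk downwards instead. A punctual copy must quickly show some element that is far from the bottom, but we cannot control which one. We therefore code $X$ into a set $Y$ from which it can be read in \emph{any} long interval. The set $Y$ is given by a Toeplitz sequence in the sense of Jacobs and Keane \cite{JK69}. Two further ideas are taken from \cite{BKW25}: sending all infinite sets to the top element, and counting to find an element outside a given finite subalgebra.

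Let $X$ be as in Section~\ref{sec:modal}. For $m\geq1$, let $\nu(m)$ be the largest $i$ such that $3^i$ divides $m$, and put $Y=\{m\geq1:\nu(m)\in X\}$. The set $Y$ is computable.

\begin{lemma}\label{lem:window}
Let $W$ be a set of $3^{n+1}$ consecutive positive integers. Then $n\in X$ if and only if $\mathrm{card}(W\cap Y)$ is congruent to $2$ or $3$ modulo $6$.
\end{lemma}

\begin{proof}
For each $i\leq n$, exactly $3^{n+1-i}-3^{n-i}=2\cdot3^{n-i}$ elements $m\in W$ satisfy $\nu(m)=i$. This number is divisible by $6$ when $i<n$, and it equals $2$ when $i=n$. Exactly one element $m\in W$ has $\nu(m)>n$. So, modulo $6$, the number $\mathrm{card}(W\cap Y)$ is $2$ or $3$ if $n\in X$, and it is $0$ or $1$ otherwise.
\end{proof}

\thmLF*

\begin{proof}
\proofsubparagraph{Construction.}
With the convention $\max\emptyset=0$, define for $a\in B(\mathbb N)$:
\[
g(a)=\begin{cases}
\mathbb N, & \text{if $a$ is cofinite,}\\
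\{m:1\leq m<\max a\}\cup\{0\}, & \text{if $a$ is finite and } a\cap Y\neq\emptyset,\\
\{m:1\leq m<\max a\}, & \text{otherwise.}
\end{cases}
\]
The map $g$ is computable, and $g(\emptyset)=\emptyset$. If $a$ or $b$ is cofinite, then $g(a\cup b)=\mathbb N=g(a)\cup g(b)$. For finite $a$ and $b$, the equality $g(a\cup b)=g(a)\cup g(b)$ holds because $\max(a\cup b)=\max(\max a,\max b)$, and $a\cup b$ meets $Y$ exactly when $a$ or $b$ does. So $\mathcal A'=(B(\mathbb N),g)$ is a computable modal algebra.

Let $B_k$ consist of the subsets of $\{0,\dots,k\}$ and their complements in $\mathbb N$. This is a Boolean subalgebra with $2^{k+2}$ elements, and it is closed under $g$. Since $B(\mathbb N)$ is the increasing union of the $B_k$, the algebra $\mathcal A'$ is locally finite.

\proofsubparagraph{Verification.}
Put $t(a)=g(a)\cap\mathrm C(\{0\})$, and let $t^j$ be the $j$-th iterate of $t$. For $j\geq1$, we have $t^j(a)=\mathbb N\setminus\{0\}$ if $a$ is cofinite, and $t^j(a)=\{m:1\leq m\leq\max a-j\}$ if $a$ is finite. Hence, for $k\geq1$,
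\begin{equation}\label{eq:tall}
t^k(a)\neq t^{k+1}(a)\iff a\text{ is finite and }\max a>k.
\end{equation}
If $a$ satisfies these conditions and $1\leq j\leq k$, then the element $e_j(a)=t^j(a)\cap\mathrm C(t^{j+1}(a))$ equals $\{\max a-j\}$. Consequently,
\begin{equation}\label{eq:read}
\max a-j\in Y\iff g(e_j(a))\neq t(e_j(a)).
\end{equation}

Suppose that $\varphi$ is an isomorphism from $\mathcal A'$ onto a punctual structure $\mathcal P$. From now on we evaluate $g$, $t$, and $e_j$ in $\mathcal P$, using the fixed number $\varphi(\{0\})$ in place of $\{0\}$. The maps $(j,x)\mapsto t^j(x)$ and $(j,x)\mapsto e_j(x)$ are then primitive recursive.

Given $n$, let $k=3^{n+1}$. One of the numbers $0,1,\dots,2^{k+2}$ lies outside $\varphi(B_k)$, so either this number or its complement in $\mathcal P$ is the image of a finite set with maximum greater than $k$. By \eqref{eq:tall}, a bounded search through these numbers and their complements finds an $x$ with $t^k(x)\neq t^{k+1}(x)$, and any such $x$ equals $\varphi(a)$ for a finite set $a$ with $\max a>k$.

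Now count the $j\in\{1,\dots,k\}$ with $g(e_j(x))\neq t(e_j(x))$. By \eqref{eq:read}, the result is $\mathrm{card}(W\cap Y)$, where $W=\{\max a-k,\dots,\max a-1\}$. By Lemma~\ref{lem:window}, its residue modulo $6$ tells whether $n\in X$. The whole procedure is primitive recursive in $n$, contrary to the choice of $X$.
\end{proof}

\end{document}
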